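\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\eps}{\epsilon}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\Eff}{\mathrm{Eff}}
\newcommand{\Risk}{\mathrm{Risk}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bPhi}{\bar\Phi}
\newcommand{\bPsi}{\bar\Psi}
\newcommand{\hi}{\hat\imath}

\begin{document}
\title{Classification with Rare and Weak Features:\\
From the Optimal Phase Diagram to the Optimal Error}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study two-class Gaussian classification with $p$ features, $n$ training
samples, and individually weak contrasts. Donoho and Jin showed that ideal
Higher Criticism thresholding (HCT) has the same phase diagram as the best
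threshold, and later work showed that no classifier has a better one. A phase
diagram records only whether the error tends to zero. Here we compare the error
probabilities themselves.

Let the contrasts be drawn from an arbitrary unknown distribution on the weak
range. We construct one classifier whose error is at most $1+o(1)$ times that
of the Bayes rule which knows this distribution, provided $n\gg(\log p)^7$.
The bound is uniform in the distribution, so it holds both at the phase boundary
and where the error is exponentially small. For every $n\ge1$ the ratio is at
most $\exp(C\log^2p)$, and for bounded $n$ the order $\log^2p$ cannot be
improved by any classifier. The factor $\exp(C\log^2p)$ is also attainable for
nonrandom contrasts, against the best permutation-invariant rule.

We also find the exact error exponent of the data-driven HCT classifier with
clipping, for $n\gg\log p$. It equals that of the best threshold, but is
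strictly below the optimum in two of the three regions of the success phase.
\end{abstract}

\begin{quote}\small
{\bf Keywords}: rare/weak model, Higher Criticism, error exponent,
empirical Bayes, oracle inequality, reflection positivity.
\end{quote}

\section{Introduction}

Suppose thousands of features are measured on a few subjects, and no single
feature is clearly informative. How a classifier ought to weight the features
then depends on how many are useful and on how their strengths are distributed.
Neither is known in practice. This paper asks how much that ignorance must
increase the probability of error.

\subsection{Classification with weak features}

We observe labels $Y_i=\pm1$ and independent vectors $X_i\sim N(Y_i\mu,I_p)$,
$i=1,\dots,n$. A test vector $X\sim N(Y\mu,I_p)$ has an unobserved label $Y$,
uniform on $\pm1$. A {\it classifier} $\delta$ is any rule, possibly randomized
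or nonlinear, that guesses $Y$ from the training data and $X$. Put
$\Err(\delta,\mu)=P_\mu\{\delta\ne Y\}$. The feature $Z$-scores are
$Z=n^{-1/2}\sum_iY_iX_i\sim N(\sqrt n\mu,I_p)$. Throughout, $L=\log p$.

\begin{definition} {\bf Weak Contrasts.}
The vector $\mu$ is {\em weak} if $\sqrt n\,|\mu(j)|\le\sqrt{2L}$ for all $j$.
A {\em weak prior} is any probability distribution $G$ on
$[-\sqrt{2L},\sqrt{2L}]$. We write $\Err(\delta,G)$ for the error when the
$\sqrt n\mu(j)$ are i.i.d.\ from $G$, and
$\Err^*(G)=\inf_\delta\Err(\delta,G)$.
\end{definition}

The asymptotic rare/weak model $ARW(r,\beta)$ of Donoho and Jin \cite{DJ09}
corresponds to the prior with mass $1-\eps$ at $0$ and mass $\eps$ at $\tau$,
where
\[
\eps=p^{-\beta},\qquad \tau=\sqrt{2rL},\qquad 0<r,\beta<1 .
\]
In that model we write $\mu_0=\tau/\sqrt n$. The paper \cite{DJ09} takes
$n\sim cL^\gamma$. We impose conditions on $n$ only where stated.

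\subsection{HC thresholding}

Let $\phi$ and $\bPhi$ be the standard normal density and survival function,
and $\bPsi=2\bPhi$. Sort the $P$-values $\bPsi(|Z(j)|)$ as
$\pi_{(1)}\le\dots\le\pi_{(p)}$, and let $\hi$ maximize
\[
HC(i)=\frac{i-p\pi_{(i)}}{\sqrt{i(1-i/p)}},\qquad 1\le i\le p/10 .
\]
The $i$-th {\it clipping classifier} is the sign of
$\sum\mathrm{sgn}(Z(j))X(j)$, summed over the $i$ features with largest
$|Z(j)|$. The HCT classifier \cite{DJ08} uses $i=\hi$.

\subsection{What is known}

Donoho and Jin \cite{DJ09} analyzed an idealized HCT, with the empirical
distribution of the $Z$-scores replaced by its expectation. They found that it
succeeds in the same region $r>\rho^*(\beta)$ as the ideal threshold, where
\[
\rho^*(\beta)=(\beta-\tfrac12)_+\quad(\beta\le\tfrac34),\qquad
\rho^*(\beta)=(1-\sqrt{1-\beta})^2\quad(\beta>\tfrac34).
\]
They divided this region into Region I ($r<\beta/3$), Region II
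($\beta/3<r<\beta$) and Region III ($r>\beta$). We use these names also for
$\beta\le1/2$.

Jin \cite{Jin} and Ingster, Pouet and Tsybakov \cite{IPT} proved impossibility
for all classifiers below the boundary, and treated other growth rates of $n$,
for which the boundary is rescaled. Fan, Jin and Yao \cite{FJY} proved that a
truncated data-driven HCT attains the boundary when $n$ is a power of $p$,
allowing a sparse precision matrix. Moryoussef and Kipnis \cite{MK} recently
obtained the multiclass phase diagram. In these works, optimality among all
classifiers means that the error tends to zero in the largest possible open
region of phase space.

\subsection{From the phase diagram to the error probability}

A much stronger requirement is
\begin{equation}\label{goal}
\sup_{G\text{ weak}}\ \frac{\Err(\delta,G)}{\Err^*(G)}\to1,\qquad p\to\infty .
\end{equation}
A rule obeying (\ref{goal}) has the optimal phase diagram for every pattern of
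weak signal strengths, the optimal limiting error on each phase boundary, and
the optimal error exponent beyond it. We show the following.
\begin{itemize}
\item (\ref{goal}) is attainable when $n\gg L^7$.
\item (\ref{goal}) is unattainable when $n\le L/(1000\log L)$. For bounded $n$
the best possible ratio is $\exp(\Theta(L^2))$.
\item For all $n$, one rule has the optimal exponent, with the sharp constant,
whenever that exponent is large compared with $L^2$.
\item HCT does not obey (\ref{goal}), even on the logarithmic scale.
\end{itemize}

Section \ref{s-fun} introduces two error functionals and the positivity
property on which the paper rests. Section \ref{s-main} states the results.
Sections \ref{s-up}--\ref{s-hct} prove them, and Section \ref{s-disc} discusses
computation, limitations and related work. The letters $C,c$ denote positive
constants, which are absolute except in Section \ref{s-hct}, where they may
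depend on $(r,\beta)$. In proofs, $p$ is taken sufficiently large.

\section{Error functionals and reflection positivity}\label{s-fun}

\subsection{Two ways to pool the data}

Adding the test vector to the training set under each of its two possible
labels gives
\[
U_\pm=\frac{\sqrt n\,Z\pm X}{\sqrt{n+1}} .
\]
Put $\theta=\sqrt{n+1}\,\mu$ and
$e_\theta(u)=\exp(\langle\theta,u\rangle-|\theta|^2/2)$. Weak contrasts have
\[
|\theta(j)|\le A:=2\sqrt L .
\]
Let $E$ denote expectation under $\mu=0$. Relative to that law, the density of
all the data given $Y=\pm1$ is $e_\theta(U_\pm)$. For a function $g$ we
abbreviate $g_\pm=g(U_\pm)$ and $Eg=Eg_+$.

\begin{definition} {\bf Error Functionals.}
For integrable $g,h\ge0$, in any dimension, put
\begin{gather*}
\Risk(\delta,g)=\tfrac12E\big[g_+1_{\{\delta=-1\}}+g_-1_{\{\delta=1\}}\big],\\
J(g,h)=\tfrac12E\min(g_+,h_-),\qquad J(g)=J(g,g),\qquad B(g)=E\sqrt{g_+g_-}.
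\end{gather*}
\end{definition}

$\Risk$ is linear in $g$ and $J(g)=\min_\delta\Risk(\delta,g)$. Hence $J$ is
monotone, homogeneous and superadditive. The Bhattacharyya coefficient $B$ is
homogeneous and multiplies over tensor products. For a prior $G$, let $\ell_G$
be the average of the one-dimensional function $e_{\theta(1)}$ over the prior.
Then
\[
\Err(\delta,\mu)=\Risk(\delta,e_\theta),\quad
\Err(\delta,G)=\Risk(\delta,\ell_G^{\otimes p}),\quad
\Err^*(G)=J(\ell_G^{\otimes p}).
\]
If $\ell=\int e_\theta\,dH(\theta)$ for a finite positive measure $H$ on
$\mathbb R$, then Cauchy--Schwarz in $H$ gives
\begin{equation}\label{Blow}
B(\ell)\ge\int B(e_\theta)\,dH=\int e^{-\theta^2/(2(n+1))}\,dH .
\end{equation}
In particular $B(\ell_G)\ge1/p$ for every weak prior.

\subsection{Reflection positivity}

Under $\mu=0$, the vectors $U_+$ and $U_-$ are standard normal with correlation
\[
\kappa=\frac{n-1}{n+1}\ge0 .
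\]
They can therefore be realized as $\sqrt\kappa\,W+\sqrt{1-\kappa}\,W_\pm$ with
$W,W_+,W_-$ independent standard normal. Let
$Tf(w)=Ef(\sqrt\kappa\,w+\sqrt{1-\kappa}\,W_+)$, and let $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$ for functions refer to $L^2$ of the standard
Gaussian measure. Conditioning on $W$ gives
\begin{equation}\label{RP}
E[f_+\overline{h_-}]=\langle Tf,Th\rangle,\qquad\text{so}\qquad
B(g)=\|T\sqrt g\|^2 .
\end{equation}
The operator $T$ multiplies the Hermite polynomial of degree $j$ by
$\kappa^{j/2}$. In statistical mechanics a property of the form (\ref{RP}) is
called reflection positivity \cite{FILS}. Here the reflection is $X\mapsto-X$.

\begin{lemma}\label{l-CS} $J(g,h)^2\le J(g)J(h)$.
\end{lemma}
{\bf Proof.} By (\ref{RP}),
$2J(g,h)=\int_0^\infty\langle T1_{\{g>s\}},T1_{\{h>s\}}\rangle\,ds$.
Apply Cauchy--Schwarz. \qed

\begin{lemma}\label{l-JB} For integrable $g>0$,
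\[
\frac{B(g)}{8\pi\log(2Eg/B(g))}\le J(g)\le\frac{B(g)}2 .
\]
\end{lemma}
{\bf Proof.} We may assume $Eg=1$, so that $B=B(g)\le1$. Let $\nu$ be the
probability law with density $\sqrt{g_+g_-}/B$, and $D=\frac12\log(g_+/g_-)$.
Then $2J(g)/B=E_\nu e^{-|D|}\le1$. Moreover
\[
E_\nu e^{-|D|}=\int\frac{\chi(\omega)\,d\omega}{\pi(1+\omega^2)},\qquad
\chi(\omega)=E_\nu e^{i\omega D}=\frac{\|Tg^{(1+i\omega)/2}\|^2}{B}\ge0 .
\]
Since $E_\nu e^{\pm D}=1/B$, Jensen's inequality gives $E_\nu|D|\le\log(2/B)$.
So $\chi(\omega)\ge1-|\omega|E_\nu|D|\ge1/2$ for
$|\omega|\le\omega_0:=1/(2\log(2/B))$. As $\omega_0<1$, the integral is at
least $\omega_0/(2\pi)$. \qed

\section{Main results}\label{s-main}

The benchmark $\Err^*(G)$ is governed by a two-dimensional integral. Define
\[
\cE(G)=-p\log B(\ell_G).
\]
Lemma \ref{l-JB}, applied to $\ell_G^{\otimes p}$, gives the following at once.

\begin{theorem}\label{t-bayes} {\bf Formula for the Optimal Error.}
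For all $n,p\ge1$ and every prior $G$,
\[
\frac{e^{-\cE(G)}}{8\pi(\cE(G)+\log2)}\le\Err^*(G)\le\frac{e^{-\cE(G)}}2 .
\]
\end{theorem}

Our main result is that this error can be approached without knowing $G$.

\begin{theorem}\label{t-up} {\bf Adaptation to the Optimal Error.}
There are absolute constants $C,p_0$ such that, for all $p\ge p_0$ and $n\ge1$,
a classifier $\hat\delta$ depending only on $(n,p)$ satisfies
\[
\sup_{G\text{ \rm weak}}\frac{\Err(\hat\delta,G)}{\Err^*(G)}\le
\exp\Big\{C\min\Big(L^2,\ \frac{L^{7/2}}{\sqrt n}\Big)\Big\}+\frac1p .
\]
\end{theorem}

Thus (\ref{goal}) holds if $n/L^7\to\infty$. For arbitrary $n$, we get
$-\log\Err(\hat\delta,G)\sim\cE(G)$ whenever $\cE(G)/L^2\to\infty$.
For small $n$ a large factor is unavoidable.

\begin{theorem}\label{t-low} {\bf Price of Adaptation.}
There are absolute constants $c,p_0>0$ such that, for $p\ge p_0$ and
$1\le n\le L/(1000\log L)$, every classifier $\delta$ satisfies
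\[
\sup_{G\text{ \rm weak}}\frac{\Err(\delta,G)}{\Err^*(G)}\ge
\exp\{cL^2/n^{3/2}\}.
\]
\end{theorem}

The upper bound $\exp(CL^2)$ does not require random contrasts. Let
$\Err^{perm}(\mu)$ be the least value of $\Err(\delta,\mu)$ among classifiers
invariant under permutations of the features. This benchmark, familiar in
compound decision theory \cite{GR}, is the error of an oracle who knows the
entries of $\mu$ but not their positions. It is at most the error of every
hard, soft or clipping rule whose threshold is a symmetric function of $Z$,
even a function tailored to $\mu$.

\begin{theorem}\label{t-fix} {\bf Nonrandom Contrasts.}
There are absolute constants $C,p_0$ such that, for all $p\ge p_0$ and $n\ge1$,
a classifier $\tilde\delta$ depending only on $(n,p)$ satisfies
\[
\Err(\tilde\delta,\mu)\le e^{CL^2}\,\Err^{perm}(\mu)
\qquad\text{for every weak }\mu .
\]
\end{theorem}

The Bayes rule for $G$ is permutation invariant, so the prior mean of
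$\Err^{perm}(\mu)$ is at most $\Err^*(G)$. By Theorem \ref{t-low}, the order
$L^2$ is therefore sharp here too when $n$ is bounded.

We now return to HCT in the model $ARW(r,\beta)$. Let $\sqrt i\,\Sep_i$ be the
sum of $\mathrm{sgn}(Z(j))$ over the useful features among the top $i$. Given
$(\mu,Z)$, the $i$-th clipping classifier errs with probability
$\bPhi(\mu_0\Sep_i)$. Let $\Err^{thr}$ be the mean of
$\min_i\bPhi(\mu_0\Sep_i)$. This is the error of the best threshold chosen with
knowledge of both $\mu$ and $Z$.

\begin{definition} {\bf Efficiency.} With $a=(\beta-r)/(2r)$, put
\[
\Eff=\begin{cases}
(4\pi r\log p)^{-1/2},&\text{Region I},\\[4pt]
\dfrac{\sin\pi a}{\pi a}\Big(\dfrac{1+a}2\Big)^a(1-a)^{1-a},&\text{Region II},\\[8pt]
1,&\text{Region III}.
\end{cases}
\]
\end{definition}

\begin{theorem}\label{t-hct} {\bf Exact Exponent of HCT.}
Consider $ARW(r,\beta)$ with $r>\rho^*(\beta)$ and $r\notin\{\beta/3,\beta\}$,
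and write $\cE=\cE(G)$.
\begin{itemize}
\item[(a)] For any sequence $n$, $\Sep_{\hi}/\max_i\Sep_i\to1$ in probability.
\item[(b)] Let $n/L\to\infty$. If $\Eff\cdot\cE\to\infty$, then
\[
-\log\Err(\mathrm{HCT},G)\sim-\log\Err^{thr}\sim\Eff\cdot\cE .
\]
If $\Eff\cdot\cE\to0$, both errors tend to $1/2$.
\end{itemize}
\end{theorem}

We note three consequences.
\begin{itemize}
\item {\it HCT is the right threshold.} Part (a) strengthens the conclusion of
\cite{DJ09} from equal phase diagrams to equal leading constants. It concerns
the actual HCT, without truncation.
\item {\it Thresholding loses a power.} In Region II, the error of HCT is the
optimal error raised to the power $\Eff+o(1)$. At $r=\beta/2$ this power is
about $0.39$. The parameter $a$ is the limiting false discovery rate of the
ideal threshold found in \cite{DJ09}.
\item {\it Thresholding can fail where $\hat\delta$ succeeds.} In Region I take
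$n\sim p\eps^2e^{\tau^2}\tau^2L^{-1/4}$, which grows like a power of $p$. By
Lemma \ref{l-V} below, $\cE\sim L^{1/4}/2$. Hence the errors of HCT and of the
best clipping threshold tend to $1/2$, while $\Err(\hat\delta,G)\to0$.
\end{itemize}

\section{The adaptive classifier}\label{s-up}

\subsection{Construction}

We first replace the weak priors by a finite list. The counting argument is of
the standard kind for Gaussian mixtures \cite{GV}.

\begin{lemma}\label{l-net}
There are functions $\ell_k=\int e_\theta\,dH_k$, $k=1,\dots,M$, with $H_k$
finite positive measures on $[-2A,2A]$ and $\log M\le CL^2$, such that every
weak $G$ has an index $k$ with
\[
\ell_G\le\ell_k\ \text{ on }\mathbb R,\qquad B(\ell_k)^p\le2B(\ell_G)^p .
\]
\end{lemma}
{\bf Proof.} Put $R=6\sqrt L$, $\zeta=p^{-4}$ and $K=\lceil40L\rceil$, so that
$AR=12L$. Write $\ell_G(u)=\sum_ma_m(u/R)^m$. Then
$|a_m|\le(AR)^m/m!\le p^{12}$ and $\sum_{m>K}|a_m|\le e^{eAR-K}\le\zeta/4$.
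Group the priors according to the integers $\lfloor2(K+1)a_m/\zeta\rfloor$,
$0\le m\le K$. There are at most $e^{CL^2}$ groups, and within a group the
functions $\ell_G$ differ by at most $\zeta$ on $[-R,R]$. Pick $G_k$ in the
$k$-th group and set
\[
\ell_k=\ell_{G_k}+\zeta\,(1+e_{2A}+e_{-2A}).
\]
Let $G$ be in that group. Then $\ell_G\le\ell_k$ on $[-R,R]$. For $|u|>R$ we
have $\ell_G(u)\le e^{A|u|}\le\zeta e^{2A|u|-2A^2}\le\ell_k(u)$. Finally,
$\|\sqrt{\ell_k}-\sqrt{\ell_G}\|^2\le E(\ell_k-\ell_G)=3\zeta$. Since $T$ is a
contraction and $B(\ell_G)\ge1/p$, (\ref{RP}) gives
$B(\ell_k)\le(1+\sqrt{3\zeta p})^2B(\ell_G)$, which suffices. \qed

\begin{definition} {\bf Adaptive Classifier.} Put
\[
h_k(u)=\prod_{j=1}^p\frac{\ell_k(u(j))}{B(\ell_k)},\qquad
\Lambda(u)=\max_{k\le M}h_k(u).
\]
Set $\hat\delta=1$ if $\Lambda(U_+)>\Lambda(U_-)$, and $\hat\delta=-1$
otherwise.
\end{definition}

This is a generalized likelihood ratio rule in which each model is divided by
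a proxy for its own optimal error. That weighting is due to Feder and Merhav
\cite{FM}. In general testing problems it need not recover the optimal
exponent. It does so here because of (\ref{RP}).

\subsection{A bound for pairs of models}

The next lemma implies that a wrong model rarely both wins the maximization and
disagrees appreciably with the true model about the label.

\begin{lemma}\label{l-pair}
Let $\ell,\tilde\ell$ be positive mixtures of the $e_\theta$, $|\theta|\le2A$,
scaled so that $B(\ell)=B(\tilde\ell)=1$. Put $\xi=\log(\ell/\tilde\ell)$,
$\Delta=\xi_+-\xi_-$, and
\[
F(s)=E\big[(\ell_+\tilde\ell_-)^{1/2}e^{s\Delta}\big].
\]
Then $F(0)\le1$. There are absolute constants $C_0,c_0>0$ such that, for large
$p$, $n\ge C_0L^3$ and $s=c_0\sqrt{n/L^3}$, we have $F(s)\le1+1/p$.
\end{lemma}
{\bf Proof.} Put $f=\sqrt\ell$, $\tilde f=\sqrt{\tilde\ell}$, $d=f-\tilde f$,
$\gamma=(f\tilde f)^{1/2}$ and $\bar A=2A$. By (\ref{RP}),
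\[
F(0)=\langle Tf,T\tilde f\rangle=1-\tfrac12\|Td\|^2\le1 .
\]
We have $f_+\tilde f_-=\gamma_+\gamma_-e^{\Delta/4}$, and $(U_+,U_-)$ is
exchangeable. So $F(s)=E[\gamma_+\gamma_-\cosh(t\Delta)]$ with $t=s+1/4$. In
particular $F(0)\ge E\gamma_+\gamma_-$. Using $\cosh x-1\le x^2e^{|x|}$,
\begin{equation}\label{F1}
F(s)\le1-\tfrac12\|Td\|^2+t^2E\big[\gamma_+\gamma_-\Delta^2e^{t|\Delta|}\big].
\end{equation}
We bound the last term in two steps, assuming $c_0\le1\le C_0$. By
(\ref{Blow}), both mixing measures have mass at most
$e^{\bar A^2/(2(n+1))}\le2$. The functions $\log f$, $\log\tilde f$ and
$\log\gamma$ are $(\bar A/2)$-Lipschitz, and $\xi$ is $2\bar A$-Lipschitz.

\smallskip
{\it Step 1: we show that}
\begin{equation}\label{F2}
\|\gamma\xi'\|^2\le CL^3(\|Td\|^2+p^{-4}).
\end{equation}
For real $u$ and complex $|z|\le1/\bar A$, the number $\ell(u+z)$ has positive
real part and modulus at most $e\,\ell(u)$. Cauchy's estimate gives
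$|f^{(k)}|\le2\,k!\,\bar A^kf$, and likewise for $\tilde f$. Hence
$\|d^{(k)}\|\le6(k\bar A)^k$. If $c_j$ are the coefficients of $d$ in the
orthonormal Hermite basis, then
$\|d^{(k)}\|^2=\sum_jj(j-1)\cdots(j-k+1)c_j^2$. Take $k=\lceil3L\rceil$ and
$D=2e^2k^2\bar A^2\le CL^3$. For $j>D$ the falling factorial is at least
$(j/2)^k$, so
\[
\sum_{j>D}jc_j^2\le D(2/D)^k\cdot36(k\bar A)^{2k}=36De^{-2k}\le p^{-4}.
\]
Take $C_0$ large enough that $n\ge4D$. Then $\kappa^j\ge1/2$ for $j\le D$, and
\[
\|d\|^2\le2\|Td\|^2+p^{-4},\qquad\|d'\|^2\le2D\|Td\|^2+p^{-4}.
\]
Now $\xi'=2(d'-d\tilde f'/\tilde f)/f=2(d'-df'/f)/\tilde f$. Since
$\gamma\le\max(f,\tilde f)$, we get $\gamma|\xi'|\le2|d'|+\bar A|d|$. This
proves (\ref{F2}).

\smallskip
{\it Step 2: we show that}
\begin{equation}\label{F3}
E\big[\gamma_+\gamma_-\Delta^2e^{t|\Delta|}\big]\le
\frac Cn\big(\|\gamma\xi'\|^2+p^{-4}\big).
\end{equation}
We use the Maurey--Pisier rotation \cite{Pis}. For one coordinate of $(Z,X)$,
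let $W_\alpha=Z\cos\alpha+X\sin\alpha$, with derivative $\dot W_\alpha$ in
$\alpha$. For each $\alpha$ these two are independent standard normals. Also
$U_\pm=W_{\pm\alpha_0}$ with $\alpha_0=\arctan n^{-1/2}\le n^{-1/2}$. By
Cauchy--Schwarz,
\[
\Delta^2\le2\alpha_0\int_{-\alpha_0}^{\alpha_0}
\xi'(W_\alpha)^2\dot W_\alpha^2\,d\alpha .
\]
For $|\alpha|\le\alpha_0$ we have
$|U_\pm-W_\alpha|\le2\alpha_0(|\dot W_\alpha|+\alpha_0|W_\alpha|)$. The
Lipschitz bounds then give
\[
\gamma_+\gamma_-e^{t|\Delta|}\le\gamma(W_\alpha)^2
\exp\big\{(2+8t)\bar A\alpha_0(|\dot W_\alpha|+\alpha_0|W_\alpha|)\big\}.
\]
Here $(2+8t)\bar A\alpha_0\le C/L\le1$. Integrating out $\dot W_\alpha$, the
left side of (\ref{F3}) is at most
$(C/n)E[(\gamma\xi')^2(W)e^{\alpha_0|W|}]$ with $W\sim N(0,1)$. The event
$|W|\le\sqrt n$ contributes at most $e\|\gamma\xi'\|^2$ to this expectation. On
its complement use $(\gamma\xi')^2(W)\le8\bar A^2e^{\bar A|W|}$. By
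Cauchy--Schwarz that part is at most $p^Ce^{-n/4}\le p^{-4}$. This proves
(\ref{F3}).

\smallskip
Combining (\ref{F1})--(\ref{F3}), for an absolute constant $C_1\ge1$,
\[
F(s)\le1-\tfrac12\|Td\|^2+C_1\frac{t^2L^3}{n}(\|Td\|^2+p^{-4}).
\]
Take $c_0=(8C_1)^{-1/2}$, and enlarge $C_0$ so that $s\ge1/4$. Then $t\le2s$,
so $C_1t^2L^3/n\le1/2$ and $F(s)\le1+p^{-4}$. \qed

\subsection{Proof of Theorem \ref{t-up}}

Fix a weak prior $G$. Put $g=\ell_G^{\otimes p}$ and $h=g/B(g)$. By Lemma
\ref{l-net}, $h\le2\Lambda$ everywhere. Let $s$ be $0$ or, if $n\ge C_0L^3$,
the value in Lemma \ref{l-pair}. Let $\eta\ge0$. The excess error is
\[
\Risk(\hat\delta,g)-J(g)=
\tfrac12E\big[g_+-g_-;\ g_+>g_-,\ \hat\delta=-1\big]+
\tfrac12E\big[g_--g_+;\ g_->g_+,\ \hat\delta=1\big].
\]
Where $|\log(g_+/g_-)|\le\eta$ we have
$|g_+-g_-|\le(e^\eta-1)\min(g_+,g_-)$. So that set contributes at most
$(e^\eta-1)J(g)$ in total.

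Consider next the event $\Omega=\{g_+>e^\eta g_-,\ \Lambda_-\ge\Lambda_+\}$,
and let $k$ attain the maximum $\Lambda_-$. On $\Omega$ we have
$h_{k,-}\ge h_{k,+}$ and $h_+\le2h_{k,-}$. Therefore
\[
h_+1_\Omega\le\sqrt2\,e^{-s\eta}\sum_{k=1}^M(h_+h_{k,-})^{1/2}
\Big(\frac{h_+h_{k,-}}{h_-h_{k,+}}\Big)^s .
\]
The expectation of the $k$-th summand factors over the coordinates. It equals
$F(s)^p\le e$, where Lemma \ref{l-pair} is applied to $\ell_G/B(\ell_G)$ and
$\ell_k/B(\ell_k)$. Thus $E[g_+1_\Omega]\le4Me^{-s\eta}B(g)$. The same bound
holds with $+$ and $-$ exchanged. By Lemma \ref{l-JB} and $B(g)\ge p^{-p}$, we
have $4B(g)\le p^2J(g)$. Altogether,
\begin{equation}\label{master}
\frac{\Err(\hat\delta,G)}{\Err^*(G)}\le e^\eta+Mp^2e^{-s\eta}.
\end{equation}
If $n<C_0L^3$, take $s=\eta=0$. The bound is at most $e^{CL^2}$, and
$L^2\le\sqrt{C_0}\,L^{7/2}/\sqrt n$. Otherwise take $s=c_0\sqrt{n/L^3}$ and
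$\eta=s^{-1}\log(Mp^3)$. The bound is $e^\eta+1/p$, and
$\eta\le CL^{7/2}/\sqrt n\le CL^2$. \qed

\section{The price of adaptation}\label{s-low}

We prove Theorem \ref{t-low} by building many priors whose likelihoods are far
apart, but are nearly constant after smoothing by $T$. Put
\[
\theta_0=\frac{\sqrt L}{10},\quad N=e^{\theta_0^2/(n+1)},\quad
b=\frac{\pi}{\sqrt{\log N}},\quad
d=\Big\lfloor\frac{\theta_0}b\Big\rfloor=
\Big\lfloor\frac{L}{100\pi\sqrt{n+1}}\Big\rfloor .
\]
The condition on $n$ gives $L^5\le N\le p^{1/200}$, $b\le1$, $d\le L$ and
$d\to\infty$. For $i=1,\dots,d$, let $\theta_i=\theta_0+ib\le2\theta_0$ and
$\psi_i(u)=e^{\theta_iu-\theta_i^2}$. Gaussian integration gives
\begin{gather*}
\langle\psi_i,\psi_j\rangle=e^{-b^2(i-j)^2/2},\qquad
E\psi_i=e^{-\theta_i^2/2}\le1/N,\\
\|T\psi_i\|=e^{-\theta_i^2/(n+1)}\le1/N,\qquad
\|\psi_i\|_4=e^{\theta_i^2}\le p^{1/25}.
\end{gather*}
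Let $x$ range over $(\sqrt N\,\mathbb Z\cap[0,N/d])^d$. The number $M$ of such
points obeys $N^{d/4}\le M\le e^{L^2}$. Give $\theta(j)$ the law with mass
$p^{-1/2}x_iE\psi_i$ at each $\theta_i$ and the remaining mass, which is at
least $1/2$, at zero. This is a weak prior, with likelihood
\[
\ell_x=1+p^{-1/2}v_x\ge\tfrac12,\qquad v_x=\sum_ix_i(\psi_i-E\psi_i).
\]
Since $\sum x_i\le N$, we have $\|v_x\|\le N$, $\|Tv_x\|\le1$ and
$\|v_x\|_4^2\le4p^{0.09}$.

\medskip
{\it The priors are separated.} For $z=x-y\ne0$, Parseval's identity on
$[-\pi/b,\pi/b]$ gives
\[
\Big\|\sum_jz_j\psi_j\Big\|^2=
\int\Big|\sum_jz_je^{\sqrt{-1}\,\omega jb}\Big|^2\phi(\omega)\,d\omega
\ge\frac{2\pi}b\,\phi(\pi/b)\,|z|^2\ge\frac{2|z|^2}{\sqrt N}.
\]
Also $(\sum z_jE\psi_j)^2\le d|z|^2/N^2\le|z|^2/\sqrt N$, and $|z|^2\ge N$. So
\begin{equation}\label{sep}
\|v_x-v_y\|^2\ge\sqrt N .
\end{equation}

{\it Two one-dimensional estimates.} For $q\in\{1/4,1/2\}$, Taylor's formula
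gives $\ell_x^q=1+qp^{-1/2}v_x+O(v_x^2/p)$, and the remainder has norm
$O(p^{-0.91})$. Hence $m_x:=E\sqrt{\ell_x}=1-O(N^2/p)$, and
\begin{equation}\label{est1}
B(\ell_x)=m_x^2+\mathrm{Var}(T\sqrt{\ell_x})\le m_x^2+\frac1{2p}
\le m_x^2\Big(1+\frac1p\Big).
\end{equation}
For $x\ne y$, use $(m_x+m_y)/2=\sqrt{m_xm_y}+O(N^4/p^2)$ and (\ref{sep}) to get
\begin{equation}\label{est2}
E(\ell_x\ell_y)^{1/4}=\frac{m_x+m_y}2-\frac12\|\ell_x^{1/4}-\ell_y^{1/4}\|^2
\le\sqrt{m_xm_y}\Big(1-\frac{\sqrt N}{40p}\Big).
\end{equation}

{\it The mixture is hard.} Put $h_x=\ell_x^{\otimes p}/m_x^{2p}$ and
$H=\sum_xh_x$. Then $E\sqrt{h_x}=1$, and $J(h_x)\le e/2$ by (\ref{est1}).
Nonnegative numbers obey $\max a_x\ge\sum a_x-\sum_{x\ne y}\sqrt{a_xa_y}$.
Applying this to $a_x=\sqrt{h_x}$ and using (\ref{est2}),
\[
E\sqrt H\ge M-M^2e^{-\sqrt N/40}\ge M/2 .
\]
So $B(H)=\|T\sqrt H\|^2\ge(E\sqrt H)^2\ge M^2/4$. Since $EH\le Me^{CN^2}$,
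Lemma \ref{l-JB} yields $J(H)\ge cM^2/N^2$.

Suppose $\Err(\delta,G)\le\varrho\,\Err^*(G)$ for all weak $G$. Then
\[
cM^2/N^2\le J(H)\le\sum_x\Risk(\delta,h_x)\le\varrho\sum_xJ(h_x)
\le\varrho Me/2 .
\]
Hence $\log\varrho\ge(d/4-2)\log N-C\ge cL^2/n^{3/2}$. \qed

\section{Nonrandom contrasts}\label{s-fix}

Permutation mixtures are not product measures, so Lemma \ref{l-pair} does not
apply. We use Lemma \ref{l-CS} instead.

\begin{lemma}\label{l-cone}
Let $g_1,\dots,g_M\ge0$ be integrable with $J(g_k)>0$, and let
$\Lambda=\max_kg_k/J(g_k)$. The rule $\delta$ that chooses the label with the
larger $\Lambda_\pm$ satisfies $\Risk(\delta,g)\le2MJ(g)$ for every nonnegative
linear combination $g$ of the $g_k$.
\end{lemma}
{\bf Proof.} Put $h_k=g_k/J(g_k)$. If $\delta=-1$, then $h_{k,+}\le h_{l,-}$
for some $l$. So $E[h_{k,+}1_{\{\delta=-1\}}]\le\sum_l2J(h_k,h_l)\le2M$ by
Lemma \ref{l-CS}. The other label is symmetric, which gives
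$\Risk(\delta,g_k)\le2MJ(g_k)$. Now use linearity of $\Risk$ and
superadditivity of $J$. \qed

{\bf Proof of Theorem \ref{t-fix}.} A bar over a function denotes its average
over permutations of the coordinates. An invariant rule has the same risk at
$g$ and $\bar g$, and the optimal rule for $\bar g$ is invariant. Hence
$\Err^{perm}(\mu)=J(\bar e_\theta)$.

Put $R=2A+\sqrt{2\log(2p)}$, $K=\lceil8AR+\log(2p)\rceil$ and
$M=(p+1)^K\le e^{CL^2}$. For scalars $|\theta|\le A$ and $|u|\le R$,
\[
e_\theta(u)=e^{-\theta^2/2-R\theta-AR}\,e^{-Au}\,e^{x},\qquad
x=(\theta+A)(u+R)\in[0,4AR].
\]
Truncate the series of $e^x$ at degree $K$. The relative error is
$P\{\mathrm{Poisson}(x)>K\}\le e^{2x-K}\le1/(2p)$. Multiplying over $m\le p$
coordinates, we obtain a function $q_\theta$ supported on $Q=[-R,R]^m$ with
$\frac12 1_Qe_\theta\le q_\theta\le e_\theta$. Its average $\bar q_\theta$ is a
nonnegative combination of the permutation averages of
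\[
1_Q(u)\prod_{j=1}^me^{-Au(j)}(u(j)+R)^{k_j},\qquad0\le k_j\le K .
\]
These averages do not depend on $\theta$ and have $J>0$. They are indexed by
the multiset of the $k_j$, so there are at most $M$ of them. Lemma \ref{l-cone}
therefore gives an invariant rule $\delta_m$ with
\begin{equation}\label{cube}
\Risk(\delta_m,1_Qe_\theta)\le2\Risk(\delta_m,\bar q_\theta)
\le4MJ(\bar e_\theta),\qquad\theta\in[-A,A]^m .
\end{equation}
For $m=0$, let $\delta_0$ toss a coin. Then (\ref{cube}) holds with $J=1/2$.

The classifier $\tilde\delta$ discards each feature with
$\max(|U_+(j)|,|U_-(j)|)>R$, and applies $\delta_m$ to the $m$ features that
remain. Given $Y$, the features are independent, and both $U_\pm(j)$ have unit
variance and mean in $[-A,A]$. So a feature is discarded with probability at
most $4\bPhi(R-A)\le2\bPhi(A)/p$, where we used
$\bPhi(A+y)\le e^{-y^2/2}\bPhi(A)$. Summing over the discarded set $I$ and
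using (\ref{cube}),
\[
\Err(\tilde\delta,\mu)\le
4M\sum_I\big(2\bPhi(A)/p\big)^{|I|}J(\bar e_{\theta_{I^c}}).
\]
The function $\bar e_\theta$ is an average of permuted copies of
$e_{\theta_I}\otimes\bar e_{\theta_{I^c}}$. Superadditivity and the inequality
$\min(ab,a'b')\ge\min(a,a')\min(b,b')$ give
\[
J(\bar e_\theta)\ge J(e_{\theta_I}\otimes\bar e_{\theta_{I^c}})
\ge J(\bar e_{\theta_{I^c}})\prod_{j\in I}2J(e_{\theta(j)}).
\]
Finally $J(e_{\theta(j)})=\bPhi(|\mu(j)|)\ge\bPhi(A)$. Thus
$\Err(\tilde\delta,\mu)\le4M(1+1/p)^pJ(\bar e_\theta)$. \qed

\section{Behavior of HC thresholding}\label{s-hct}

We now work in $ARW(r,\beta)$, under the hypotheses of Theorem \ref{t-hct}.

\subsection{Two deterministic calculations}

The expected numbers of useful and useless features above threshold $t$ are
\[
TP(t)=p\eps\,(\bPhi(t-\tau)+\bPhi(t+\tau)),\qquad FP(t)=p(1-\eps)\bPsi(t).
\]
Put $\lambda=TP+FP$ and $S=\sup_{t\ge0}TP(t)/\sqrt{\lambda(t)}$. Up to scaling,
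this is the maximum of the alternate proxy separation in \cite{DJ09}. In Region
II we have $0<a<1$ and $\eps\phi(a\tau)=\phi((1+a)\tau)$. There we put
\[
w=p\,\phi((1+a)\tau)/\tau=p\eps^2e^{\tau^2}\phi((1-a)\tau)/\tau .
\]

\begin{lemma}\label{l-S} In Regions I, II, III respectively,
\[
S^2\sim\frac{p\eps^2e^{\tau^2}}{\sqrt{2\pi}\,\tau},\qquad
S^2\sim\frac wa\Big(\frac{1+a}2\Big)^a(1-a)^{1-a},\qquad S^2\sim p\eps .
\]
In each region $S\ge p^c$, $\eps\sqrt p=o(S)$, and
$TP(t^*)/\sqrt{\lambda(t^*)}\sim S$ for some $t^*\to\infty$.
\end{lemma}
{\bf Proof.} Fix a small $b>0$. By Mills' ratio, uniformly in
$t\ge(1+b)\tau$,
\begin{equation}\label{mills}
\frac{TP^2}{FP}\sim p\eps^2e^{\tau^2}\phi(t-2\tau)\frac{t}{2(t-\tau)^2}.
\end{equation}
For $t\le(1+b)\tau$ we have $TP^2/FP\le C\tau p\eps^2e^{(1+b)^2\tau^2/2}$. If
$b$ is small, this is negligible compared with the claimed values in Regions I
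and II.

In Region I, the supremum of (\ref{mills}) is asymptotic to its value at
$t^*=2\tau$. At that point $TP/FP\sim p^{3r-\beta}\to0$, which gives the claim.

In Region II, write $t=(1+a)\tau+y/\tau$. Uniformly for bounded $y$,
\[
TP\sim\frac{we^{-ay}}a,\qquad\frac{FP}{TP}\sim x:=\frac{2ae^{-y}}{1+a},\qquad
\frac{TP^2}\lambda\sim\frac wa\Big(\frac{1+a}{2a}\Big)^a\frac{x^a}{1+x}.
\]
The maximum of $x^a/(1+x)$ is $a^a(1-a)^{1-a}$. It remains to exclude
$|y|\ge y_0$ for a large fixed $y_0$. For $y\ge y_0$, monotonicity of $TP$
gives $TP^2/\lambda\le TP\le Cwe^{-ay_0}$. For $y\le-y_0$ and $t\ge(1+b)\tau$,
(\ref{mills}) gives $TP^2/\lambda\le Cwe^{-(1-a)y_0}$.

In Region III, take $t^*=\sqrt{2qL}$ with $\beta<q<r$. Then $TP\sim p\eps$ and
$FP=o(p\eps)$, while $S^2\le p\eps$ always.

The relation $\eps\sqrt p=o(S)$ is read off from the three formulas. Their
exponents of $p$ are $1-2\beta+2r$, $1-(\beta+r)^2/(4r)$ and $1-\beta$. Each is
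positive in its region, since $r>\rho^*(\beta)$. \qed

\begin{lemma}\label{l-V} If $n/L\to\infty$, then $\cE\sim\mu_0^2V/2$, where in
Regions I, II, III respectively
\[
V\sim p\eps^2e^{\tau^2},\qquad V\sim\frac{\pi w}{\sin\pi a},\qquad V\sim p\eps .
\]
Consequently $\mu_0^2S^2/2\sim\Eff\cdot\cE$.
\end{lemma}
{\bf Proof.} Put $\sigma=\sqrt{n+1}\,\mu_0$, so that
$\sigma^2-\tau^2=\mu_0^2\to0$ and $\ell=\ell_G=1-\eps+\eps e_\sigma$. Define
$V=p\,E[(\eps e_\sigma)^2/\ell]\le p\eps$. Let $f=\sqrt\ell$ have Hermite
coefficients $c_j$. Then $1-B(\ell)=\sum_j(1-\kappa^j)c_j^2$, so
\[
(1-\kappa)\|f'\|^2-\tfrac12(1-\kappa)^2\|f''\|^2\le1-B(\ell)
\le(1-\kappa)\|f'\|^2 .
\]
We have $f''=(\sigma-\ell'/(2\ell))f'$, so $|f''|\le\sigma|f'|$. Also
$(1-\kappa)\sigma^2=2\mu_0^2\to0$ and $\|f'\|^2=\sigma^2V/(4p)$. Hence
$\cE\sim p(1-B(\ell))\sim\mu_0^2V/2$.

In Region I, $V=p\eps^2e^{\sigma^2}\int\phi(y)/\ell(2\sigma+y)\,dy$. The
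integral tends to $1$ by dominated convergence, because
$\eps e^{3\sigma^2/2}\to0$.

In Region II, let $u_0=\sigma/2+\beta L/\sigma$, so that
$\eps e_\sigma(u_0+y/\sigma)=e^y$. Then $u_0^2=(1+a)^2\tau^2+o(1)$, and
dominated convergence gives
\[
V=\frac{p\phi(u_0)}\sigma\int
\frac{e^{(2-u_0/\sigma)y-y^2/(2\sigma^2)}}{1-\eps+e^y}\,dy
\sim w\int\frac{e^{(1-a)y}}{1+e^y}\,dy=\frac{\pi w}{\sin\pi a}.
\]

In Region III, with $t^*$ as in Lemma \ref{l-S}, Cauchy--Schwarz gives
\[
V\ge p\,\frac{(E[\eps e_\sigma1_{(t^*,\infty)}])^2}{E[\ell1_{(t^*,\infty)}]}
\sim p\eps .
\]
The last assertion follows by comparison with Lemma \ref{l-S}. \qed

\subsection{The data-driven threshold}

The link between the HC objective and separation was found in \cite{DJ09}, and
is used for empirical thresholds in \cite{FJY,MK}. We need a version with sharp
constants and an exponentially small exceptional probability.

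\begin{lemma}\label{l-emp} Fix $0<\eta\le1/100$. For large $p$, with
probability at least $1-8(p+1)e^{-\eta^2S^2/2}$,
\[
(1-12\eta)S\le\Sep_{\hi}\le\max_i\Sep_i\le(1+3\eta)S .
\]
\end{lemma}
{\bf Proof.} Put $x=\eta S$. Among the features with $|Z(j)|\ge t$, let $N(t)$
count all of them, $N_0(t)$ the useless ones, $N_1(t)$ the useful ones, and
$N_2(t)$ the useful ones with $Z(j)<0$. These counts are binomial, with means
$\lambda$, $FP$, $TP$ and $p\eps\bPhi(t+\tau)$.

Let $K(t)$ be any one of the four counts, with mean $k(t)$. Suppose that
$K(t)=i$ and $\sqrt{k(t)}\le\sqrt i-x$ for some $t$. Then $K(t_i)\ge i$ at the
smallest $t_i$ satisfying $\sqrt{k(t_i)}\le\sqrt i-x$. By Chernoff's bound this
has probability at most $\exp\{-(i-k(t_i))^2/(2i)\}\le e^{-x^2/2}$. The opposite
deviation is treated in the same way, using the largest $t$ with
$\sqrt{k(t)}\ge\sqrt i+x$ and the bound $\exp\{-(k-i)^2/(2k)\}$. Take a union
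over $0\le i\le p$. With the stated probability, all four counts then obey
\begin{equation}\label{conc}
|\sqrt{K(t)}-\sqrt{k(t)}|\le x,\quad\text{and hence}\quad
K(t)\le k(t)+2x\sqrt{K(t)},\qquad t\ge0 .
\end{equation}
We work on this event.

{\it Upper bound.} Take $t$ with $N(t)=i$. Then
$\Sep_i\le N_1/\sqrt i\le\sqrt i$, so we may assume $\sqrt i>S$. By
(\ref{conc}), $TP\le S\sqrt\lambda\le S(\sqrt i+x)$ and $N_1\le TP+2x\sqrt i$.
Thus $\Sep_i\le S+3x$.

{\it The HC maximum is large.} Let $i^*=N(t^*)$, $\lambda^*=\lambda(t^*)$ and
$P=p\bPsi(t^*)\le\lambda^*/(1-\eps)$. We have $(1-o(1))S^2\le\lambda^*=o(p)$, so
$1\le i^*\le p/10$. Also $p\pi_{(i^*)}\le P$. The function $y\mapsto y-P/y$ has
derivative in $[1,3]$ for $y\ge\sqrt{\lambda^*}-x$. At $y=\sqrt{\lambda^*}$ it
equals
\[
\frac{TP(t^*)-\eps P}{\sqrt{\lambda^*}}\ge(1-o(1))S-2\eps\sqrt p=(1-o(1))S .
\]
Evaluating it at $\sqrt{i^*}$ gives $HC(\hi)\ge HC(i^*)\ge S-4x$.

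{\it Lower bound.} Evaluate all counts at the HC threshold $\hat t$, where
$N=\hi$ and $p\pi_{(\hi)}=p\bPsi(\hat t)\ge FP$. By (\ref{conc}) for $N_0$,
\begin{equation}\label{N1}
\frac{N_1}{\sqrt{\hi}}\ge\frac{\hi-FP}{\sqrt{\hi}}-2x
\ge\sqrt{1-\hi/p}\,(S-4x)-2x .
\end{equation}
The right side is at least $S/2$. Also $N_1\le(\sqrt{p\eps}+x)^2\le4p\eps$.
Hence $\sqrt{\hi}\le8p\eps/S=o(\sqrt p)$, and (\ref{N1}) improves to
$N_1/\sqrt{\hi}\ge S-7x$. Since $HC(\hi)>0$, we have
$p\eps\bPhi(\hat t+\tau)\le\eps p\bPsi(\hat t)\le\eps\hi$. So
$2N_2/\sqrt{\hi}\le2\eps\sqrt p+4x\le5x$. Finally
$\Sep_{\hi}=(N_1-2N_2)/\sqrt{\hi}\ge S-12x$. \qed

{\bf Proof of Theorem \ref{t-hct}.} Since $S\ge p^c$, the exceptional
probability in Lemma \ref{l-emp} tends to zero. This proves (a). The same lemma
gives
\begin{multline*}
(1-o(1))\,\bPhi((1+3\eta)\mu_0S)\le\Err^{thr}\le\Err(\mathrm{HCT},G)\\
\le\bPhi((1-12\eta)\mu_0S)+8(p+1)e^{-\eta^2S^2/2}.
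\end{multline*}
When $n/L\to\infty$ we have $\mu_0\to0$, so the last term is negligible
compared with the one before it. By Lemma \ref{l-V},
$\mu_0^2S^2/2\sim\Eff\cdot\cE$. If this tends to $0$, both bounds tend to
$1/2$. If it tends to infinity, use $-\log\bPhi(y)\sim y^2/2$ and let
$\eta\downarrow0$. \qed

\section{Discussion and conclusions}\label{s-disc}

\subsection{Computation}

The rule $\hat\delta$ compares $\exp(O(L^2))$ product likelihoods, and we do
not offer it as a practical replacement for HCT. If $G$ is known to be a
rare/weak prior with unknown $(\eps,\tau)$, far fewer are needed. On $[-R,R]$,
with $R$ as in Lemma \ref{l-net}, the derivatives of $\ell_G$ in $\eps$ and
$\tau$ are at most $p^C$. So the priors $G_k$ in that lemma can be taken from a
grid of $p^{O(1)}$ points. Then (\ref{master}) gives the ratio
$\exp\{C\min(L,L^{5/2}/\sqrt n)\}+1/p$ over this family.

\subsection{What remains open}

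Theorems \ref{t-up} and \ref{t-low} place the sample size at which (\ref{goal})
becomes attainable between the orders $L/\log L$ and $L^7$. We have not located
it more precisely. For nonrandom contrasts we have proved the factor
$\exp(CL^2)$, but not a factor $1+o(1)$ for large $n$. Theorem \ref{t-hct}
treats clipping only, and omits the two lines separating the regions. All
results assume identity covariance.

\subsection{Other related work}

Empirical Bayes classifiers for this type of problem were proposed by
Greenshtein and Park \cite{GP}, Dicker and Zhao \cite{DZ}, and Ouyang and Liang
\cite{OL}. They estimate the prior or the posterior means from the training
data and substitute the estimate. We know of no uniform bound on the ratio of
error probabilities for such rules. The ratio criterion itself comes from
universal hypothesis testing \cite{FM}.

Step 1 of Lemma \ref{l-pair} bounds a difference of scores by a Hellinger-type
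distance. Inequalities of this kind were introduced into empirical Bayes
estimation by Jiang and Zhang \cite{JZ}, and were recently sharpened by Chen
and Wu \cite{CW} using polynomial approximation. Their methods may help to
lower the power $7$.

\end{document}
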